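\documentclass{amsart}
\usepackage{amssymb}

\title{Linear algebra approach to toric Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QH{\mathrm{QH}}
\def\first{\mathrm{first}}
\def\last{\mathrm{last}}

\begin{document}

\begin{abstract}
This note gives a short proof of Postnikov's theorem that the Schur
coefficients of toric Schur polynomials are the 3-point Gromov-Witten
invariants of the Grassmannian.  The proof starts from the definition
of these invariants, and the only theorem it quotes is that they define
a ring.  Gaussian elimination attaches $k$ intervals of integers to a
rational curve of $k$-planes.  A general special Schubert condition
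forces the intervals to be disjoint modulo $n$, that is, to form a
horizontal strip on the cylinder.  No formula of classical or quantum
Schubert calculus is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The intersection numbers of three Schubert varieties in the Grassmannian
can be read off from skew Schur polynomials.  Postnikov~\cite{Post}
discovered that the numbers of rational curves through three Schubert
varieties can be read off in the same way, once skew shapes are replaced
by shapes on a torus.

His proof combines Bertram's quantum Pieri and quantum Giambelli
formulas~\cite{Be} with an alternating sum over the symmetric group.
He derives the Pieri formula from the presentation of the quantum
cohomology ring, the rim hook rule of~\cite{BCF}, and the duality between
$Gr_{kn}$ and $Gr_{n-k\,n}$.  Recently Dobner~\cite{Dob} showed that a
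more general expansion, for the fusion ring, follows in a few lines from
the Pieri rule alone, which he quotes from~\cite{GW}.  His argument
applies equally well to quantum cohomology.  However, the quantum Pieri
formula is itself the one-variable case of Postnikov's theorem, and it is
the place where curves have to be counted.  The simplest proofs of this
formula known to us are those of Buch~\cite{Buch} and of Buch and
Wang~\cite{BW}.  The first sends a curve of degree $d$ to a point of
$Gr_{k+d\,n}$, excludes $d\geq 2$ by general position, and settles $d=0$
and $d=1$ by the classical Pieri formula on two Grassmannians.  The
second uses the presentation of the ring, positivity, cyclic symmetry,
and again the classical Pieri formula.

In this note we write the curves down.  Each of them is obtained by
cutting a single vector into $k$ cyclic segments.  One inequality shows
that there are no other curves, for all degrees at once, and the segments
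are the rows of a cylindric shape.  We need no auxiliary Grassmannian, no
presentation, and no determinants; and the classical Pieri formula is
proved along the way as the case $d=0$.  Then we finish by Dobner's
argument.

The count is a periodic version of Hodge's proof of the classical Pieri
formula, see~\cite{Hodge} and~\cite[Section~9.4]{Fulton}.  The bases that
it uses are known in systems theory and coding theory as minimal
bases~\cite{For} and minimal-span generator matrices~\cite{ML}.  Related
coordinates were applied to curves in Grassmannians with codimension one
conditions in~\cite{RRW, HV}; see the survey~\cite{Sot}.  Our contribution
is the observation that these bases let Hodge's argument run in any
degree, which we have not seen elsewhere.

The note is organized as follows.  Sections~\ref{sec:prelims}
and~\ref{sec:tableaux} contain the definitions of Gromov-Witten invariants
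and of cylindric tableaux.  In Section~\ref{sec:Pieri} we count curves.
In Section~\ref{sec:main} we state and prove the theorem.
Section~\ref{sec:final} contains two remarks.

\section{Gromov-Witten invariants of Grassmannians}
\label{sec:prelims}

In this section we fix notation for Schubert varieties and quantum
cohomology.  The standard sources are~\cite{Fulton} and~\cite{Be, FP}.
\medskip

Fix $n>k\geq 1$.  Let $Gr_{kn}$ be the variety of $k$-planes in $\C^n$,
and let $P_{kn}$ be the set of partitions $\lambda$ with
$n-k\geq\lambda_1\geq\dots\geq\lambda_k\geq 0$.  Put
$$
|\lambda|=\lambda_1+\dots+\lambda_k,\qquad
I(\lambda)=\{\lambda_k+1<\lambda_{k-1}+2<\dots<\lambda_1+k\}.
$$
The map $I$ is a bijection from $P_{kn}$ to the $k$-subsets of
$\{1,\dots,n\}$.  We compare such subsets term by term, in increasing
order.

For $V\in Gr_{kn}$, let $\first(V)$ be the set of positions that occur as
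the first nonzero coordinate of a vector of $V$.  It is a $k$-subset, and
it can be read from any basis of $V$ in which these positions are
distinct.  Define $\last(V)$ likewise.  The Schubert variety of $\mu$ and
the opposite Schubert variety of the complement partition $\lambda^\vee$
are
$$
\Omega_\mu=\{V\mid \first(V)\geq I(\mu)\},\qquad
\tilde\Omega_{\lambda^\vee}=\{V\mid \last(V)\leq I(\lambda)\}.
$$

A {\it curve\/} is a morphism $f:\PP^1\to Gr_{kn}$.  Its degree is measured
in the Pl\"ucker embedding.  For $d\geq 0$ and $|\mu|+|\nu|=|\lambda|+dn$,
the {\it Gromov-Witten invariant\/} $C_{\mu\nu}^{\lambda,d}$ is the number
of curves of degree $d$ such that
\begin{equation}
f(0)\in\Omega_\mu,\qquad f(1)\in g\,\Omega_\nu,\qquad
f(\infty)\in\tilde\Omega_{\lambda^\vee},
\label{eq:GW}
\end{equation}
where $g\in\mathrm{GL}(n)$ is general.  (This is the usual definition with
three general flags, since a change of coordinates turns two of them into
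the opposite coordinate flags.)  If $|\mu|+|\nu|\neq|\lambda|+dn$, the
invariant is zero.

Let $\QH^*(Gr_{kn})$ be the free $\Z[q]$-module with basis
$\sigma_\lambda$, $\lambda\in P_{kn}$.  The one result that we quote is the
existence of the quantum cohomology ring~\cite{RT, KM, FP}:
{\it the $\Z[q]$-bilinear product
\begin{equation}
\sigma_\mu*\sigma_\nu=\sum_{d,\,\lambda} q^d\,C_{\mu\nu}^{\lambda,d}\,
\sigma_\lambda
\label{eq:product}
\end{equation}
is associative, with identity element $\sigma_\emptyset$.}
This fact holds for every projective homogeneous space, and it is also the
starting point of~\cite{Post, Buch, BW}.

\section{Cylindric tableaux and interlacing sequences}
\label{sec:tableaux}

In this section we recall the cylindric shapes of~\cite{Post}, see
also~\cite{GK}, and restate the definitions in the coordinates
of~\cite{RRW}.
\medskip

A {\it loop\/} is a weakly decreasing integer sequence
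$\alpha=(\alpha_i)_{i\in\Z}$ with $\alpha_i=\alpha_{i+k}+n-k$.
Put $|\alpha|=\alpha_1+\dots+\alpha_k$.  For $\lambda\in P_{kn}$ and
$d\in\Z$, the loop $\lambda[d]$ is given by
$\lambda[d]_{i+d}=\lambda_i+d$, for $i=1,\dots,k$.

The substitution $\hat\alpha_i=\alpha_{k+1-i}+i$ identifies loops with
strictly increasing integer sequences such that
$\hat\alpha_{i+k}=\hat\alpha_i+n$.  For $\alpha=\lambda[0]$, the terms
$\hat\alpha_1,\dots,\hat\alpha_k$ are the elements of $I(\lambda)$.
Passing from $\lambda[d]$ to $\lambda[d+1]$ replaces $\hat\alpha_i$ by
$\hat\alpha_{i+1}$, and so adds $n$ to $|\alpha|$.  Thus every loop equals
$\lambda[d]$ for a unique pair $(\lambda,d)$, which is determined by
\begin{equation}
\{\hat\alpha_1,\dots,\hat\alpha_k\}\equiv I(\lambda)\pmod n,
\qquad |\alpha|=|\lambda|+dn.
\label{eq:loop}
\end{equation}

\begin{definition}
Suppose that $\mu[0]_i\leq\lambda[d]_i$ for all $i$.  A semi-standard
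{\bf cylindric tableau} of shape $\lambda/d/\mu$ is a filling of the boxes
$(i,j)\in\Z^2$, $\mu[0]_i<j\leq\lambda[d]_i$, by positive integers that is
invariant under $(i,j)\mapsto(i-k,j+n-k)$, weakly increases along rows,
and strictly increases down columns.
\end{definition}

Let $s_{\lambda/d/\mu}(x_1,\dots,x_m)$ be the sum, over such tableaux $T$
with entries at most $m$, of the monomials $\prod x_{T(i,j)}$, where
$(i,j)$ runs over the boxes in rows $1,\dots,k$.  It is zero if
$\mu[0]\not\leq\lambda[d]$.  For $m=k$ this is the {\it toric Schur
polynomial}.

Write $\alpha\to\beta$ if $\beta/\alpha$ is a {\it horizontal strip}, that
is, if $\alpha_i\leq\beta_i\leq\alpha_{i-1}$ for all $i$.  Equivalently,
\begin{equation}
\hat\alpha_1\leq\hat\beta_1<\hat\alpha_2\leq\hat\beta_2<\dots<
\hat\alpha_k\leq\hat\beta_k<\hat\alpha_1+n.
\label{eq:interlace}
\end{equation}
This implies $0\leq|\beta|-|\alpha|\leq n-k$.  The relation
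$\mu[e]\to\lambda[d+e]$ does not depend on $e$.  It requires $d\geq 0$,
because $\hat\beta_1\leq 0$ when $\beta=\lambda[d]$ and $d<0$.

As for ordinary tableaux, the boxes that contain a given entry form a
horizontal strip, and a tableau is the same thing as a chain of such
strips.  Hence
\begin{equation}
s_{\lambda/d/\mu}(x_1,\dots,x_m)=
\sum_{\mu[0]=\alpha^{(0)}\to\cdots\to\alpha^{(m)}=\lambda[d]}\ \
\prod_{p=1}^m x_p^{|\alpha^{(p)}|-|\alpha^{(p-1)}|}.
\label{eq:chains}
\end{equation}

\section{Rational curves and quantum Pieri formula}
\label{sec:Pieri}

In this section we find all curves that satisfy~\eqref{eq:GW} when $\nu$
has one row.
\medskip

Extend the standard basis $e_1,\dots,e_n$ of $\C^n$ to a $\C$-basis
$e_s$, $s\in\Z$, of $\C[t,t^{-1}]^n$ by the rule
$$
e_{s+n}=t\,e_s.
$$
The {\it window\/} of a nonzero $v\in\C[t,t^{-1}]^n$ is the smallest integer
interval $[a,b]$ such that $v$ is a $\C$-linear combination of
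$e_a,\dots,e_b$.  Multiplication by $t$ shifts the window by $n$.

\begin{definition}
A {\bf frame} of a curve $f$ is a list $v_1,\dots,v_k\in\C[t,t^{-1}]^n$
whose values form a basis of $f(t)$ for every $t\neq 0,\infty$.  A frame
with windows $[a_i,b_i]$ is {\bf reduced} if $1\leq a_1<\dots<a_k\leq n$
and the $b_i$ are distinct modulo $n$.
\end{definition}

Let $\bar b\in\{1,\dots,n\}$ denote the residue of an integer $b$
modulo $n$.

\begin{lemma}
Every curve $f$ has a reduced frame.  For any reduced frame of $f$,
$$
\first(f(0))=\{a_1,\dots,a_k\},\quad
\last(f(\infty))=\{\bar b_1,\dots,\bar b_k\},\quad
n\deg f=\sum (b_i-\bar b_i).
$$
\label{lem:frame}
\end{lemma}

\begin{proof}
Frames exist because $\C[t,t^{-1}]$ is a principal ideal domain, so that
the vector bundle with fibers $f(t)$, $t\neq0,\infty$, is trivial.
Take a frame with $\sum(b_i-a_i)$ minimal.  Suppose that two windows have
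congruent left ends or congruent right ends.  Multiplying a vector by a
power of $t$, we make these ends equal.  Now one window contains the other.
We shorten the larger window by subtracting from its vector a scalar
multiple of the other vector, which contradicts minimality.  So the frame
becomes reduced after we multiply its vectors by powers of $t$ and reorder
them.

In a reduced frame, $v_i$ is a polynomial in $t$ of degree
$d_i=(b_i-\bar b_i)/n$.  Its constant term has its first nonzero coordinate
in position $a_i$, and its leading coefficient has its last nonzero
coordinate in position $\bar b_i$.  Thus the $k$ constant terms are linearly
independent, and so are the $k$ leading coefficients.  By continuity, they
are bases of $f(0)$ and $f(\infty)$, respectively.  This gives the first two
formulas.  It also shows that $v_1\wedge\dots\wedge v_k$ is a polynomial of
degree $\sum d_i$ with no zeros in $\C$.  Hence $\deg f=\sum d_i$.
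\end{proof}

The next statement is Bertram's formula~\cite{Be}, in the cylindric form
given to it in~\cite{Post}.

\begin{proposition}
Let $\alpha=\mu[0]$ and $\beta=\lambda[d]$, where $d\geq0$, and suppose that
$r=|\beta|-|\alpha|$ satisfies $0\leq r\leq n-k$.  Then
$C_{\mu\,(r)}^{\lambda,d}$ equals $1$ if $\alpha\to\beta$, and $0$
otherwise.
\label{prop:Pieri}
\end{proposition}

\begin{proof}
The variety $g\,\Omega_{(r)}$ consists of the $k$-planes that contain a
nonzero vector of $L=g\langle e_{k+r},\dots,e_n\rangle$.  The space $L$ is
cut out by $k+r-1$ general linear equations.  So every nonzero vector of $L$
has at least $k+r$ nonzero coordinates, and every set of $k+r$ positions is
the support of exactly one vector of $L$, up to a scalar.

Let $f$ be a curve of degree $d$ that satisfies~\eqref{eq:GW}.  Choose a
reduced frame of $f$ and a nonzero vector $u=\sum c_i\,v_i(1)$ in $L$.
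The support of $u$ is covered by the windows, taken modulo $n$.  Together
with Lemma~\ref{lem:frame}, this gives
$$
k+r\ \leq\ \#\,\mathrm{supp}(u)\ \leq\ \sum(b_i-a_i+1)
\ =\ k+dn+\sum\bar b_i-\sum a_i\ \leq\ k+r.
$$
The last step uses $\{a_i\}\geq I(\mu)$, $\{\bar b_i\}\leq I(\lambda)$, and
$r=dn+|\lambda|-|\mu|$.  So equality holds throughout.  Equality in the
second step says that the windows cover each element of $\mathrm{supp}(u)$
once and cover nothing else modulo $n$.  In particular,
$$
a_1\leq b_1<a_2\leq b_2<\dots<a_k\leq b_k<a_1+n.
$$
Equality in the last step says that $\{a_i\}=I(\mu)$ and
$\{\bar b_i\}=I(\lambda)$.  Since $\sum b_i=\sum\bar b_i+dn$, we get
$a_i=\hat\alpha_i$ and $b_i=\hat\beta_i$ from~\eqref{eq:loop}.  Therefore
$\alpha\to\beta$.  Moreover, $\alpha$ and $\beta$ determine the support of
$u$, and hence $u$ up to a scalar.  As the windows do not overlap modulo
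$n$, the vector $c_i\,v_i$ equals
\begin{equation}
w_i=\sum_{s=\hat\alpha_i}^{\hat\beta_i} u_{\bar s}\,e_s\neq 0.
\label{eq:cut}
\end{equation}
Thus there is at most one such curve $f$.

Conversely, let $\alpha\to\beta$.  By~\eqref{eq:interlace}, the intervals
$[\hat\alpha_i,\hat\beta_i]$, $i=1,\dots,k$, cover $k+r$ distinct residues.
Take $u\in L$ with this support, and define the $w_i$ by~\eqref{eq:cut}.
For $t\neq0,\infty$, the vectors $w_i(t)$ are nonzero and have disjoint
supports.  Their span defines a morphism to $Gr_{kn}$, which extends to
$\PP^1$ because $Gr_{kn}$ is projective.  The $w_i$ form a reduced frame of
this curve $f$.  By Lemma~\ref{lem:frame} and~\eqref{eq:loop}, the curve has
degree $d$ and satisfies the conditions~\eqref{eq:GW} at $0$ and $\infty$.
Finally, $f(1)$ contains $\sum w_i(1)=u$.
\end{proof}

For example, let $k=2$, $n=5$, $\mu=(2,1)$, $\lambda=(1,0)$, and $d=1$.
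Then $r=3$, the space $L$ is spanned by a general vector $u$, and the
windows are $[2,3]$ and $[4,6]$.  The unique curve is the row span of
$$
\begin{pmatrix}
0 & u_2 & u_3 & 0 & 0\\
t\,u_1 & 0 & 0 & u_4 & u_5
\end{pmatrix}.
$$

\section{Toric Schur polynomials}
\label{sec:main}

In this section we prove the main theorem of~\cite{Post} (Theorem~6.3 in
the arXiv version).  Comparing the iterated Pieri formula for $\mu$ with
the one for $\emptyset$ is the argument of~\cite{Dob}.  The absence of $q$
from a product of $k$ special classes was noted in~\cite{Buch}, and operator
versions of the Cauchy identity~\eqref{eq:Cauchy} appear in~\cite{Korff}.
\medskip

\begin{theorem} {\rm (Postnikov)}
Let $\lambda,\mu\in P_{kn}$ and $d\geq 0$.  Then
$$
s_{\lambda/d/\mu}(x_1,\dots,x_k)=\sum_{\nu\in P_{kn}}
C_{\mu\nu}^{\lambda,d}\,s_\nu(x_1,\dots,x_k).
$$
\label{th:main}
\end{theorem}

\begin{proof}
Put $\sigma_{\lambda[d]}=q^d\sigma_\lambda$ and
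$H(x)=\sum_{r=0}^{n-k}x^r\sigma_{(r)}$.  Proposition~\ref{prop:Pieri} says
that
$$
\sigma_\alpha*H(x)=\sum_{\beta:\ \alpha\to\beta}
x^{|\beta|-|\alpha|}\,\sigma_\beta
$$
for $\alpha=\mu[0]$.  Multiplying by $q^e$, we get the same for
$\alpha=\mu[e]$, $e\geq0$.  Applying this $k$ times and
using~\eqref{eq:chains}, we obtain
\begin{equation}
\sigma_\mu*H(x_1)*\cdots*H(x_k)=\sum_{d,\,\lambda}
s_{\lambda/d/\mu}(x_1,\dots,x_k)\,q^d\sigma_\lambda.
\label{eq:iterate}
\end{equation}

Consider the case $\mu=\emptyset$.  Cylindric tableaux of shape
$\nu/0/\emptyset$ are ordinary tableaux of shape $\nu$, repeated
periodically.  For $d>0$, the shape $\nu/d/\emptyset$ contains the column
$(1,1),\dots,(k+1,1)$, because $\emptyset[0]_1=0$ and
$\nu[d]_{k+1}\geq\nu[d]_{k+d}=\nu_k+d\geq1$.  This column cannot be filled
with entries at most $k$.  So~\eqref{eq:iterate} becomes
\begin{equation}
H(x_1)*\cdots*H(x_k)=\sum_{\nu\in P_{kn}}s_\nu(x_1,\dots,x_k)\,\sigma_\nu.
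\label{eq:Cauchy}
\end{equation}
By associativity, we may substitute~\eqref{eq:Cauchy}
into~\eqref{eq:iterate}.  Expanding $\sigma_\mu*\sigma_\nu$
by~\eqref{eq:product} and taking the coefficient of $q^d\sigma_\lambda$
gives the theorem.
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Symmetry and quantum Giambelli formula}

Two ingredients of the original proof now come out as consequences.
The symmetry of toric Schur polynomials is visible in
Theorem~\ref{th:main}.  To get the quantum Giambelli formula, multiply
\eqref{eq:Cauchy} by $\prod_{i<j}(x_i-x_j)$ and take the coefficient of
$\prod x_i^{\nu_i+k-i}$.  By the bialternant formula for Schur polynomials,
the result is $\det(\sigma_{(\nu_i+j-i)})_{1\leq i,j\leq k}=\sigma_\nu$,
where $\sigma_{(r)}=0$ unless $0\leq r\leq n-k$.

\subsection{More variables}

Equation~\eqref{eq:iterate} holds for any number $m$ of variables, and the
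same substitution gives
$$
s_{\lambda/d/\mu}(x_1,\dots,x_m)=\sum_{e=0}^{d}\ \sum_{\nu\in P_{kn}}
C_{\mu\nu}^{\lambda,d-e}\,s_{\nu/e/\emptyset}(x_1,\dots,x_m).
$$
This is the positive expansion of cylindric Schur functions that
is stated with fusion coefficients in~\cite{Dob}.  It was conjectured by
McNamara and proved by Lee and by Korff and Palazzo; see~\cite{Dob} for
references.

\end{document}
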